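\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,enumerate,theorem,parskip}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\theoremstyle{break}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Unirational Surfaces and the Line $K^2=8\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a uniruled minimal surface of general type in characteristic $p$ which lifts modulo $p^2$ has negative signature, i.e., $K^2<8\chi$. In fact, a liftable surface with $K^2\geq 8\chi$ contains only finitely many rational curves. The constant $8$ is optimal in every characteristic, even for simply connected unirational surfaces. It is also the supremum of the slopes of those Chern numbers which belong to unirational surfaces in infinitely many characteristics. Without any lifting hypothesis, we show that $(m-1)c_1^2<mc_2$ if the rational curves have $m\geq2$ tangent directions at a general point.
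\end{abstract}

\textbf{Keywords:} unirationality, rational curves, geography of surfaces, Lang's conjecture

\textbf{MSC(2020):} 14J29, 14M20, 14G17

\section{Introduction}

A complex surface of general type is never covered by rational curves. In positive characteristic such a surface can even be unirational, as the work of Zariski \cite{Z} and Shioda \cite{Sh74} shows. There are two classical constraints: a unirational surface has finite fundamental group \cite{Se}, and its Picard number equals its second Betti number \cite{Sh74}. Shioda conjectured that the second constraint is the only one for simply connected surfaces \cite{Sh77}. This was disproved by Church \cite{Ch}, by means of an obstruction for product-quotient surfaces.

Liedtke and Sch\"utt \cite{LS} asked where the unirational surfaces lie among the surfaces of general type. They studied the lower edge of the geography, the Noether line $K^2=2\chi-6$. There they found unirational surfaces with fixed invariants in infinitely many characteristics, as well as unbounded invariants in a fixed characteristic. These examples are reductions of complex surfaces.

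For the whole range of Chern numbers, their work suggests three questions:

\begin{enumerate}
\item Which slopes $K^2/\chi$ can a unirational surface have if it lifts to the Witt ring?
\item For which invariants $(K^2,\chi)$ do unirational surfaces occur in only finitely many characteristics?
\item What accounts for the unirational surfaces of large slope?
\end{enumerate}

All three questions lead to the line $K^2=8\chi$, or equivalently $c_1^2=2c_2$, on which the signature vanishes. We work over an algebraically closed field $k$ of characteristic $p>0$. A surface is called \emph{liftable} if some smooth projective surface birational to it lifts to the ring $W_2(k)$ of Witt vectors of length two. Our main result holds for every $p$.

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:main}}\\
\emph{Let $X$ be a liftable minimal surface of general type with $K^2\geq8\chi$. Then $X$ contains only finitely many rational curves, so it is not uniruled. If $K^2>8\chi$, then there is an explicit $t>0$, depending only on the slope, such that all but finitely many curves $C\subset X$ satisfy $2g(C)-2\geq t\,KC$.}
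\end{trivlist}

Here $g$ is the geometric genus. Thus Lang's prediction that there are only finitely many rational and elliptic curves, which fails for unirational surfaces, holds for all liftable surfaces of positive signature. For a surface over a number field, the theorem applies at every unramified prime of good reduction. As for the second question, we obtain

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:finite}}\\
\emph{Fix integers $K^2\geq 8\chi$. Then uniruled minimal surfaces of general type with these invariants exist in at most finitely many characteristics.}
\end{trivlist}

In neither theorem can $8$ be replaced by a smaller number:

\begin{trivlist}
\item[]{\bf Corollary \ref{cor:sharp}}\\
\emph{Let $\varepsilon>0$. Simply connected, unirational, minimal surfaces of general type which lift to $W(k)$ and satisfy $K^2>(8-\varepsilon)\chi$ exist in every characteristic. They also exist with fixed invariants in infinitely many characteristics.}
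\end{trivlist}

The bound $8$ is the first of a sequence of bounds which decreases to Bogomolov's line $c_1^2=c_2$, i.e., $K^2=6\chi$. Let $m(X)$ be the number of directions at a general point of $X$ which lie in the closure of the set of tangent lines to rational curves (Definition \ref{def:m}). The next result needs no lifting.

\begin{trivlist}
\item[]{\bf Theorem \ref{thm:directions}}\\
\emph{Let $X$ be a minimal surface of general type and $m=m(X)$. If $m=\infty$, then $c_1^2\leq c_2$. If $2\leq m<\infty$, then
$$
(m-1)\,c_1^2\,<\,m\,c_2,\qquad\mbox{i.e.,}\qquad K^2\,<\,\frac{12\,m}{2m-1}\,\chi .
$$}
\end{trivlist}

The resulting bounds $8,\frac{36}{5},\frac{48}{7},\ldots$ for the slope are optimal for $m=2$ and in the limit $m\to\infty$.

Finally, we answer the third question. A uniruled surface with $K^2\geq8\chi$ carries a canonical foliation. After dividing out such foliations finitely many times, one reaches a surface which lies below the line $K^2=8\chi$ or is not of general type. Hence every uniruled surface of non-negative signature is a purely inseparable cover of such a surface (Theorem \ref{thm:descent}).

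We now indicate what we owe to earlier work. Lifting curves to the projectivised cotangent bundle is Bogomolov's method \cite{Bog}. Over the complex numbers, Miyaoka \cite{Mi} proved that for $c_1^2>2c_2$ the tautological class is big on every surface in this bundle which dominates $X$. Proposition \ref{prop:foliation} is modelled on his computation. For $K^2>8\chi$, one could also approach Theorem \ref{thm:finite} by spreading out his result. McQuillan \cite{McQ} has studied curves on families of surfaces with big cotangent bundle in mixed characteristic, using the classification of complex foliations. Arguments which start from characteristic zero in this way leave out a finite set of primes that depends on the family.

Our arguments take place in characteristic $p$. We show that a surface swept out by lifted curves is always separable over $X$. Its different then takes the place of the semistability of symmetric powers of $\Omega_X$, which is not available. Discriminants are used in a related way by Demailly and El Goul \cite{DEG}. The lifting enters only through Langer's Bogomolov inequality for Higgs bundles \cite{La}. For product-quotient surfaces, descent along foliations and twisting by partial Frobenius maps both appear in \cite{Ch}.

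Section \ref{s:bog} sets up Bogomolov's construction in positive characteristic. In Section \ref{s:directions} we bound the number of tangent directions, and in Section \ref{s:main} we prove Theorems \ref{thm:main} and \ref{thm:finite}. The examples are constructed in Section \ref{s:examples}. The last section deals with surfaces that do not lift.

\section{Bogomolov's construction}
\label{s:bog}

In this section, $X$ is a minimal surface of general type over $k$. Its canonical divisor $K$ is nef and big. We write $\chi=\chi(\OO_X)$, so that $c_1^2=K^2$ and $c_2=12\chi-K^2$, and we put
$$
\gamma\,=\,c_2/K^2 .
$$
Curves are integral and closed. A curve is rational if its geometric genus is zero.

Let $\pi:P\to X$ be the bundle of rank one quotients of $\Omega_X$, and let $\xi$ be the tautological class, so $\pi_*\OO(n\xi)=\Sym^n\Omega_X$ for $n\geq0$. We omit $\pi^*$ from the notation. For divisors $A,B$ on $X$ we have
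\begin{eqnarray}\label{eq:int}
\xi^3=K^2-c_2,\qquad \xi^2A=KA,\qquad \xi AB=AB .
\end{eqnarray}

Let $C\subset X$ be a curve with normalisation $\nu:\tilde C\to C$. The image of $\nu^*\Omega_X\to\Omega_{\tilde C}$ is an invertible subsheaf, so it defines a morphism $\tilde C\to P$. We call the image $C^\sharp$ of this morphism the \emph{tangent curve} of $C$. It maps birationally onto $C$, and
\begin{eqnarray}\label{eq:taut}
\xi\, C^\sharp\,\leq\,2g(C)-2 .
\end{eqnarray}

An integral surface $Z\subset P$ is \emph{horizontal} if it dominates $X$. Then $Z\sim m\xi-L$, where $m\geq1$ is the degree of $Z\to X$ and $L$ is a divisor on $X$. We set
$$
\kappa(Z)\,=\,1-\frac{KL}{mK^2}.
$$
From (\ref{eq:int}) we obtain
\begin{eqnarray}\label{eq:Z}
K^2Z=mK^2,\qquad \xi KZ=m\,\kappa(Z)\,K^2,\qquad \xi^2Z=m\,(\kappa(Z)-\gamma)\,K^2 .
\end{eqnarray}

Inseparable horizontal surfaces play no role for us, by the following observation.

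\begin{Lemma}\label{lem:sep}
Let $Z\subset P$ be an integral surface which contains infinitely many tangent curves. Then $Z$ is horizontal and $Z\to X$ is separable.
\end{Lemma}

\emph{Proof:}
The image of $Z$ contains infinitely many curves, so $Z$ is horizontal. Choose \'etale coordinates $x,y$ on an open subset of $X$. After possibly exchanging them, $Z$ meets the chart of $P$ with coordinates $x,y,w$ on which the tautological quotient has kernel spanned by
$$
\theta\,=\,dy-w\,dx .
$$
The form $\theta$ restricts to zero on every tangent curve.

Suppose that $Z\to X$ is inseparable. The two-dimensional space $\Omega_{k(Z)/k}$ is spanned by $dx,dy,dw$, but not by $dx,dy$. Hence $dx$ and $dy$ span a line $\Lambda$, and $dw\notin\Lambda$. If $\theta$ vanished on $Z$, then $dx$ would span $\Lambda$, and $0=d\theta=dx\wedge dw$ would give $dw\in\Lambda$. Therefore $\theta$ spans $\Lambda$.

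Thus $dx$ and $dy$ are regular multiples of $\theta$ on a dense open subset of $Z$. Some tangent curve $C^\sharp$ meets this subset, and then $dx=dy=0$ on $C^\sharp$. This is impossible, since $k(C^\sharp)=k(C)$ and $dx,dy$ span $\Omega_{k(C)/k}$. \qed

\begin{Lemma}\label{lem:diff}
Let $Z\sim m\xi-L$ be a reduced effective divisor on $P$ whose components are horizontal and separable over $X$.
\begin{enumerate}[(i)]
\item All but finitely many curves $\Gamma\subset Z$ satisfy $(L-K)\,\Gamma\leq(m-2)\,\xi\,\Gamma$.
\item If $Z$ is irreducible and $m\geq2$, then $\kappa(Z)\geq\frac12$.
\end{enumerate}
\end{Lemma}

\emph{Proof:}
The natural map $\OO(-Z)|_Z\to\Omega_{P/X}|_Z$ has cokernel $\Omega_{Z/X}$, so it is non-zero at each generic point of $Z$. Since $\Omega_{P/X}=\OO(K-2\xi)$, this map is a section of the restriction to $Z$ of
$$
\Delta\,=\,(m-2)\,\xi+K-L .
$$
It vanishes on only finitely many curves, which gives (i). As $K$ is nef, we also have
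$$
0\,\leq\,\Delta KZ\,=\,(m-1)\,(mK^2-2KL),
$$
and (ii) follows. \qed

\begin{Lemma}\label{lem:hodge}
Let $Z$ be a horizontal surface and $D$ a $\Q$-divisor on $P$ with $D^2Z\geq0$ and $DKZ>0$. Then $D\,\Gamma\geq0$ for all but finitely many curves $\Gamma\subset Z$.
\end{Lemma}

\emph{Proof:}
On a resolution of $Z$, the pull-back of $K$ is nef with positive square. By the Hodge index theorem, the pull-back of $D$ lies in the closure of the positive cone. By Riemann--Roch it is pseudo-effective. Hence it can be negative only on components of the negative part of its Zariski decomposition \cite{Fu}. \qed

The last lemma provides symmetric differentials. Some care is needed, because dualising does not commute with symmetric powers in characteristic $p$.

\begin{Lemma}\label{lem:eff}
Let $0\leq t<\frac12$ be a rational number with $3t(1-t)<1-\gamma$. Then a positive multiple of $\xi-tK$ is linearly equivalent to an effective divisor.
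\end{Lemma}

\emph{Proof:}
Put $\eta=\xi-tK$. By (\ref{eq:int}),
$$
\eta^3\,=\,\bigl(1-\gamma-3t(1-t)\bigr)\,K^2\,>\,0 .
$$
Let $n$ be large with $nt\in\Z$. Then $\chi(P,n\eta)>0$, so the sheaf $\Sym^n\Omega_X\otimes\OO(-ntK)$ on $X$ has non-zero $H^0$ or non-zero $H^2$. In the first case we are done. In the second case, Serre duality gives a non-zero section of
$$
(\Sym^n\Omega_X)^\vee\otimes\OO\bigl((nt+1)K\bigr).
$$

Let $V$ be the standard representation of $\mathrm{GL}_2$. Every simple rational representation of $\mathrm{GL}_2$ embeds into some $\Sym^aV\otimes(\det V)^b$ with $a\geq0$, cf.~\cite[Ch.~II.2]{Jan}. For a composition factor of $(\Sym^nV)^\vee$, the action of the centre shows that $a+2b=-n$. Passing to the associated vector bundles, we find a non-zero section of $\Sym^a\Omega_X\otimes\OO((b+nt+1)K)$ for one such pair $(a,b)$. In other words, $a\xi-cK$ is effective, where
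$$
c\,=\,\frac a2+n\Bigl(\frac12-t\Bigr)-1\,>\,\frac a2
$$
because $n$ is large. Since $-cK$ is not effective, we have $a>0$. Now $a\eta=(a\xi-cK)+(c-at)K$ with $c-at>0$. As $K$ is big, the lemma follows. \qed

\section{Tangent directions of rational curves}
\label{s:directions}

We keep the notation of the previous section.

\begin{Definition}\label{def:m}
Let $R\subset P$ be the Zariski closure of the union of the tangent curves of all rational curves on $X$. We denote by $m(X)\in\{0,1,2,\ldots,\infty\}$ the number of points of $R$ over a general point of $X$.
\end{Definition}

Thus $m(X)=\infty$ if and only if $R=P$. If $R\neq P$, then each two-dimensional component of $R$ contains infinitely many tangent curves. By Lemma \ref{lem:sep}, these components are horizontal and separable over $X$, so $m(X)$ is the sum of their degrees. In particular, $m(X)=0$ if and only if $X$ contains only finitely many rational curves. A uniruled surface has $m(X)\geq1$.

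\begin{Theorem}\label{thm:directions}
Let $X$ be a minimal surface of general type and $m=m(X)$. If $m=\infty$, then $c_1^2\leq c_2$. If $2\leq m<\infty$, then
$$
(m-1)\,c_1^2\,<\,m\,c_2 .
$$
\end{Theorem}

\emph{Proof:}
If $c_1^2>c_2$, then Lemma \ref{lem:eff} with $t=0$ gives an effective divisor equivalent to a positive multiple of $\xi$. By (\ref{eq:taut}), it contains the tangent curve of every rational curve. Hence $m<\infty$.

Now let $2\leq m<\infty$, and suppose that the inequality fails:
\begin{eqnarray}\label{eq:gamma}
\gamma\,\leq\,1-\frac1m .
\end{eqnarray}
Let $Z_i$ be the two-dimensional components of $R$. Let $m_i$ be their degrees over $X$ and $\kappa_i=\kappa(Z_i)$. Write $Z=\sum Z_i\sim m\xi-L$. We claim that
\begin{eqnarray}\label{eq:kappa}
0\,<\,\kappa_i\,<\,1-\frac1m\qquad\mbox{for all } i.
\end{eqnarray}
If $\kappa_i\geq1-\frac1m$, then $\xi^2Z_i\geq0$ and $\xi KZ_i>0$ by (\ref{eq:Z}) and (\ref{eq:gamma}). This contradicts Lemma \ref{lem:hodge}, since $\xi$ is negative on infinitely many curves in $Z_i$. So the upper bound holds. If $Z$ is irreducible, the lower bound follows from Lemma \ref{lem:diff}~(ii). Otherwise choose $j\neq i$. As $K$ is nef,
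$$
0\,\leq\,KZ_iZ_j\,=\,m_im_j\,(\kappa_i+\kappa_j-1)\,K^2,
$$
so $\kappa_i\geq1-\kappa_j>0$. This proves (\ref{eq:kappa}).

We introduce the $\Q$-divisors
$$
A\,=\,\frac{L-K}{m},\qquad D\,=\,\xi+2A,
$$
and the numbers $\bar\kappa=\frac1m\sum m_i\kappa_i$ and $\alpha=KA/K^2$. Then
$$
\alpha\,=\,1-\frac1m-\bar\kappa\,>\,0
$$
by (\ref{eq:kappa}). In particular, $DKZ_i=m_i(\kappa_i+2\alpha)K^2>0$ for all $i$.

By Lemma \ref{lem:diff}~(i) and (\ref{eq:taut}), all but finitely many rational curves $C$ satisfy
$$
m\,A\,C^\sharp\,\leq\,(m-2)\,\xi\,C^\sharp\,\leq\,0,
$$
and therefore $D\,C^\sharp<0$. So $D$ is negative on infinitely many curves in each $Z_i$. Lemma \ref{lem:hodge} yields $D^2Z_i<0$ for all $i$, and hence $D^2Z<0$.

On the other hand, (\ref{eq:int}) gives
$$
A\,(\xi+A)\,Z\,=\,A\,(mK-L+mA)\,=\,(m-1)\,\alpha\,K^2 .
$$
Moreover $\bar\kappa-\gamma\geq-\alpha$ by (\ref{eq:gamma}). Thus
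\begin{eqnarray*}
D^2Z&=&\xi^2Z+4A\,(\xi+A)\,Z\\
&=&\bigl(m(\bar\kappa-\gamma)+4(m-1)\alpha\bigr)\,K^2\;\geq\;(3m-4)\,\alpha\,K^2\;>\;0 .
\end{eqnarray*}
This contradiction proves the theorem. \qed

\begin{Remark}\label{rem:raynaud}
For $m=1$ the inequality would say $c_2>0$, and this can fail. Among Raynaud's surfaces \cite{Ray} there are minimal surfaces of general type with $c_2<0$, and all such surfaces are uniruled by a theorem of Shepherd-Barron \cite{SB}. They have $m=1$ by Theorem \ref{thm:directions}. They also show that Theorem \ref{thm:main} needs the lifting hypothesis.
\end{Remark}

\section{Surfaces with $K^2\geq8\chi$}
\label{s:main}

The inequality $K^2\geq8\chi$ is equivalent to $\gamma\leq\frac12$. We consider rational numbers $t$ with
\begin{eqnarray}\label{eq:t}
0\,\leq\, t\,<\,\frac12,\qquad t\,(1-t)\,\leq\,\frac12-\gamma\,=\,\frac{3\,(K^2-8\chi)}{2K^2}.
\end{eqnarray}
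If $K^2\geq8\chi$ we may take $t=0$, and if $K^2>8\chi$ we may take $t>0$.

Given an invertible subsheaf $\OO(L)\subset\Omega_X$, we say that a curve $C$ is \emph{tangent to $L$} if the map $\nu^*\OO(L)\to\Omega_{\tilde C}$ is zero.

\begin{Proposition}\label{prop:foliation}
Let $X$ be a minimal surface of general type, and let $t\in\Q$ satisfy (\ref{eq:t}). Assume that infinitely many curves $C\subset X$ satisfy
\begin{eqnarray}\label{eq:bad}
2g(C)-2\,<\,t\,KC .
\end{eqnarray}
Then there is a unique saturated invertible subsheaf $\OO(L)\subset\Omega_X$ with $2KL>K^2$. It satisfies $L^2>0$, and all but finitely many curves with (\ref{eq:bad}) are tangent to $L$.
\end{Proposition}

\emph{Proof:}
Two distinct saturated invertible subsheaves give a non-zero map $\OO(L+L')\to\OO(K)$, so $KL+KL'\leq K^2$. This proves uniqueness.

Put $\eta=\xi-tK$. By (\ref{eq:t}),
$$
1-\gamma-3t(1-t)\,\geq\,\frac12-2t(1-t)\,>\,0 .
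$$
So a positive multiple of $\eta$ is effective by Lemma \ref{lem:eff}. A curve with (\ref{eq:bad}) has $\eta\,C^\sharp<0$ by (\ref{eq:taut}). Hence the closure of the union of these tangent curves has dimension two. Let $Z\sim m\xi-L$ be any two-dimensional component of this closure, and put $\kappa=\kappa(Z)$. Here $Z$ is horizontal and separable over $X$ by Lemma \ref{lem:sep}.

If $\kappa\geq\frac12$, then (\ref{eq:Z}) gives $\eta KZ=m(\kappa-t)K^2>0$ and
$$
\eta^2Z\,=\,m\,\bigl((1-2t)\,\kappa+t^2-\gamma\bigr)\,K^2\,\geq\,m\,\Bigl(\frac12-\gamma-t(1-t)\Bigr)\,K^2\,\geq\,0 .
$$
This contradicts Lemma \ref{lem:hodge}. Therefore $\kappa<\frac12$, and Lemma \ref{lem:diff}~(ii) forces $m=1$. In particular, $2KL>K^2$.

Thus $Z$ is defined by a section of $\Omega_X\otimes\OO(-L)$. As $Z$ is integral, this section has only isolated zeroes. So $\OO(L)\subset\Omega_X$ is saturated, and
$$
0\,\leq\,c_2\bigl(\Omega_X\otimes\OO(-L)\bigr)\,=\,c_2-KL+L^2 .
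$$
We conclude that $L^2>\frac12K^2-c_2\geq0$. By uniqueness of $L$, the surface $Z$ is the only two-dimensional component. Finally, $C^\sharp\subset Z$ means that $C$ is tangent to $L$. \qed

To exclude such a subsheaf, we use the following result from \cite{La}, which we state for surfaces.

\begin{Theorem}[Langer]\label{thm:langer}
Let $Y$ be a smooth projective surface over $k$ which lifts to $W_2(k)$, and let $H$ be an ample divisor on $Y$. Then every slope $H$-semistable Higgs bundle $(E,\vartheta)$ on $Y$ of rank $r\leq p$ satisfies
$$
2r\,c_2(E)-(r-1)\,c_1(E)^2\,\geq\,0 .
$$
\end{Theorem}

We only need rank two, so no characteristic is excluded.

\begin{Theorem}\label{thm:main}
Let $X$ be a liftable minimal surface of general type with $K^2\geq8\chi$, and let $t\in\Q$ satisfy (\ref{eq:t}). Then all but finitely many curves $C\subset X$ satisfy
$$
2g(C)-2\,\geq\,t\,KC .
$$
In particular, $X$ contains only finitely many rational curves and is not uniruled. If $K^2>8\chi$, then $X$ also contains only finitely many curves of geometric genus one.
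\end{Theorem}

\emph{Proof:}
Suppose that the inequality fails for infinitely many curves. Then Proposition \ref{prop:foliation} gives $\OO(L)\subset\Omega_X$ with $L^2>0$ and $KL>0$. Let $Y$ be a smooth projective surface birational to $X$ which lifts to $W_2(k)$. As $X$ is minimal, there is a birational morphism $f:Y\to X$. Put $M=f^*L$. We have a non-zero map $\OO(M)\to\Omega_Y$. Let $H$ be ample on $Y$. Since $M^2>0$ and $M\,f^*K>0$, the Hodge index theorem gives $MH>0$.

Equip $E=\OO(M)\oplus\OO_Y$ with the Higgs field which is zero on $\OO_Y$ and sends $\OO(M)$ to $\OO_Y\otimes\Omega_Y$ by the above map. This Higgs field is nilpotent, so any invariant subsheaf of rank one lies in its kernel $\OO_Y$. Such a subsheaf has slope at most $0$, whereas $E$ has slope $MH/2>0$. Hence the Higgs bundle is stable. Theorem \ref{thm:langer} gives $-M^2\geq0$, a contradiction.

The case $t=0$ is the statement about rational curves. For $t>0$ we find that all but finitely many curves of geometric genus one have $KC=0$. But curves with $KC=0$ are rational. \qed

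\begin{Corollary}
Let $S$ be a minimal surface of general type with $K^2\geq8\chi$ over a number field. Let $\mathfrak p$ be a prime, unramified over $\Q$, at which $S$ has a smooth projective model. Then the geometric special fibre contains only finitely many rational curves.
\end{Corollary}

\emph{Proof:}
This fibre lifts to $W(\overline{\F}_p)$, and it is of general type by semicontinuity. Passing to its minimal model preserves $\chi$ and does not decrease $K^2$. So Theorem \ref{thm:main} applies. \qed

\begin{Remark}
For $K^2=9\chi$ we can take $t=\frac15$. Thus on such a reduction of a compact ball quotient, all but finitely many curves satisfy $KC\leq10\,(g(C)-1)$.
\end{Remark}

Now we fix the invariants and let the characteristic vary.

\begin{Theorem}\label{thm:finite}
Fix integers $K^2\geq8\chi$. Then there is a constant $N$ such that every minimal surface of general type with these invariants in characteristic $p>N$ contains only finitely many rational curves. In particular, no such surface is uniruled.
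\end{Theorem}

\emph{Proof:}
By Theorem \ref{thm:main}, it suffices to show that these surfaces are liftable for large $p$. In any characteristic, $|5K|$ embeds the canonical model \cite{Ek}, \cite{CFHR}. The image has degree $25K^2$, so it spans a projective space of dimension at most $25K^2+1$. Its Hilbert polynomial is determined by $K^2$ and $\chi$. Hence all canonical models with the given invariants are geometric fibres of the universal family over one Hilbert scheme $\mathcal H$ of finite type over $\Z$.

Suppose that there are non-liftable surfaces $X_i$ with these invariants over algebraically closed fields $k_i$ of pairwise distinct characteristics, for $i=1,2,\ldots$. Let $s_i\in\mathcal H$ be the corresponding points. Among the reduced closed subschemes of $\mathcal H$ containing infinitely many $s_i$, choose a minimal one $T$. Then $T$ is integral and dominates $\mathrm{Spec}\,\Z$, and every non-empty open subset of $T$ contains infinitely many $s_i$.

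By constructibility, the geometric generic fibre over $T$ is an integral surface. We resolve it over a finite extension of the function field of $T$ and spread out. After shrinking $T$, we may assume that $T$ is smooth over $\Z$, and that over a finite \'etale cover $T'\to T$ there is a smooth projective family which is fibrewise birational to the universal family. Some $X_i$ defines a $k_i$-point of $T$, which lifts to $T'$. By smoothness, it extends to a $W_2(k_i)$-point of $T'$. Hence $X_i$ is liftable, a contradiction. \qed

The proof does not provide an explicit value of $N$.

\section{Unirational surfaces of slope close to $8$}
\label{s:examples}

Our examples are inseparable quotients of Fermat surfaces. By Shioda and Katsura \cite{Sh74}, \cite{SK}, the Fermat surface of degree $n$ is unirational in characteristic $p$ if some power of $p$ is congruent to $-1$ modulo $n$. Fermat surfaces have slope less than $6$. We shall see that a partial Frobenius map can raise the slope almost to $8$.

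\begin{Theorem}\label{thm:examples}
Let $a\geq2$ and $n=a^2+1$. Assume that some power $q$ of $p$ satisfies $q\equiv a\bmod n$. Then there is a minimal surface of general type $X_a$ over $k$ with
$$
\chi\,=\,\frac{n\,(n^2-5n+8)}{4},\qquad K^2\,=\,8\chi-a\,n^2,
$$
which is unirational, is algebraically simply connected and lifts to $W(k)$. Moreover, $m(X_a)\geq2$.
\end{Theorem}

\emph{Proof:}
Note that $p\nmid n$. Let $C$ be the Fermat curve with affine equation $v^n=x^n+1$, and let $\mu_n$ act on $v$. The action fixes the $n$ points with $v=0$ and is free elsewhere. For $b$ prime to $n$, we let $\zeta\in\mu_n$ act on $C\times C$ as $(\zeta,\zeta^b)$ and denote the quotient by $Y_b$. We write $(x_1,v_1,x_2,v_2)$ for the coordinates on $C\times C$.

The surface $Y_a$ has $n^2$ cyclic quotient singularities of type $\frac1n(1,a)$. Let $X_a$ be its minimal resolution. The curve and the action are defined over $W(k)$, and the quotient commutes with reduction because $p\nmid n$. The singularities are toric over $W(k)$ in the \'etale topology, so they can be resolved in the family. Hence $X_a$ lifts to $W(k)$.

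\emph{Unirationality.} The function field of $Y_1$ is generated by $x_1,x_2$ and $w=v_1/v_2$, with the relation
$$
x_1^n+1\,=\,(w\,x_2)^n+w^n .
$$
So $Y_1$ is birational to the Fermat surface of degree $n$. It is unirational since $q^2\equiv-1\bmod n$. Let $F_q:C\to C$ raise the coordinates to the $q$-th power. Then $\mathrm{id}\times F_q$ induces a dominant morphism $Y_1\to Y_q=Y_a$. Hence $X_a$ is unirational.

\emph{Invariants.} Each singular point is resolved by a chain of $a$ smooth rational curves $E_1,\ldots,E_a$ with self-intersections
$$
-(a+1),\,-2,\,\ldots,\,-2 .
$$
Let $Q$ be the negative of the intersection matrix of this chain. Then $\det Q=n$, and the first and last diagonal entries of $Q^{-1}$ are $a/n$ and $(n-a)/n$. We have $KE_1=a-1$ and $KE_i=0$ for $i>1$. So each singular point contributes $-a(a-1)^2/n$ to $K^2$. With $2g(C)-2=n(n-3)$ we get
\begin{eqnarray*}
K^2&=&2n\,(n-3)^2-n\,a\,(a-1)^2,\\
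c_2&=&n\,(n-3)^2-n+n^2\,(a+1).
\end{eqnarray*}
Noether's formula now gives the stated invariants. Since $n-3\geq a(a-1)$, we have $K^2>0$.

\emph{Minimality.} Let $B\subset Y_a$ be the sum of the $2n$ images of the curves $\{o\}\times C$ and $C\times\{o\}$, where $o$ runs through the fixed points. Each component of $B$ has self-intersection zero and passes through $n$ singular points. At each of them, its strict transform meets one end of the chain transversally. So the strict transforms have self-intersection $-a$ or $-(n-a)$.

The fixed points form a hyperplane section of $C$, and $C\times C\to Y_a$ is \'etale in codimension one. Hence $K_{Y_a}\equiv(n-3)B$. An exceptional curve corresponds to a monomial valuation with weights $(r/n,s/n)$ in $(v_1,v_2)$, for integers $r,s\geq1$. Its multiplicity in the pull-back of $B$ is $(r+s)/n$, and its discrepancy is $(r+s)/n-1$. As $n\geq5$, we have
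$$
(n-2)\,\frac{r+s}{n}-1\,>\,0 .
$$
Thus $K$ is numerically equivalent to an effective $\Q$-divisor all of whose components have self-intersection at most $-2$. A $(-1)$-curve would have to be one of these components. So $X_a$ is minimal, and it is of general type because $K^2>0$.

\emph{Fundamental group.} Consider the fibration $x_1:X_a\to\PP^1$. The fibre containing the image of $\{o\}\times C$ is supported on a tree of smooth rational curves, and the image of $C\times\{o\}$ gives a section. Let $X'\to X_a$ be a connected finite \'etale cover of degree $d$, and let $X'\to T\to\PP^1$ be the Stein factorisation. The cover splits over the tree, so $T\to\PP^1$ has degree at least $d$. The section lifts to $X'$, so $T\to\PP^1$ has a section and is an isomorphism. Hence $d=1$.

\emph{Tangent directions.} Since $q^4\equiv1\bmod n$, the map $\mathrm{id}\times F_{q^4}$ induces an endomorphism $\Phi$ of $Y_a$. By unirationality, there is a rational curve $\Gamma\subset Y_a$ on which $x_1$ and $x_2$ are non-constant. Put $\Gamma_j=\Phi^j(\Gamma)$. These rational curves are pairwise distinct, because the ratio $\deg x_2/\deg x_1$ is multiplied by $q^4$ at each step.

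The degree of $\Gamma\to\Gamma_j$ is at most the degree of $x_1$ on $\Gamma$. On the other hand, $x_2|_{\Gamma_j}$ pulls back to a $q^{4j}$-th power. So for large $j$ the function $x_2$ is inseparable on $\Gamma_j$, i.e., $dx_2=0$ on $\Gamma_j$. By symmetry, there are also infinitely many rational curves with $dx_1=0$. Hence $m(X_a)\geq2$. \qed

\begin{Corollary}\label{cor:sharp}
Let $\varepsilon>0$. Simply connected, unirational, minimal surfaces of general type which lift to $W(k)$ and satisfy $K^2>(8-\varepsilon)\chi$ exist in every characteristic. They also exist with fixed invariants in infinitely many characteristics.
\end{Corollary}

\emph{Proof:}
The slope of $X_a$ is $8-4an/(n^2-5n+8)$, which tends to $8$ as $a\to\infty$. For given $p$, let $a$ be a large power of $p$. For given $a$, use the infinitely many primes $p\equiv a\bmod n$. \qed

For large $a$ the slope of $X_a$ exceeds $\frac{36}5$, so $m(X_a)=2$ by Theorem \ref{thm:directions}. Hence the constant in that theorem is optimal for $m=2$. The Fermat surfaces themselves show that its limit $6$ is optimal too.

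\begin{Proposition}
Let $q\geq4$ be a power of $p$ and let $S_q$ be the Fermat surface of degree $q+1$. Then $m(S_q)\geq q+1$, and the slope of $S_q$ tends to $6$ as $q\to\infty$.
\end{Proposition}

\emph{Proof:}
A smooth surface of degree $d$ in $\PP^3$ has $K^2=d(d-4)^2$ and $c_2=d(d^2-4d+6)$, which gives the limit.

For the rational curves we follow \cite{Sh74}. Let $\ell\subset S_q$ be a line defined over $\F_{q^2}$. By Witt's theorem for hermitian forms, there are coordinates in which $\ell=\{y_0=y_2=0\}$ and
$$
S_q:\quad y_0\,y_1^q+y_0^q\,y_1\,=\,y_2\,y_3^q+y_2^q\,y_3 .
$$
In the chart $y_2=1$, the plane $y_0=\lambda y_2$ cuts out the curve $(\lambda^{1/q}y_1-y_3)^q=y_3-\lambda^qy_1$. So a general plane through $\ell$ meets $S_q$ in $\ell$ and a rational curve.

The Fermat equation exhibits a plane section consisting of $q+1$ such lines $\ell_i$ through a common point. The tangent plane $\Pi$ at a general point $z\in S_q$ misses this common point. The rational curve through $z$ which belongs to $\ell_i$ is tangent to the line joining $z$ and $\ell_i\cap\Pi$. These $q+1$ lines are distinct. \qed

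\section{A remark on non-liftable surfaces}
\label{s:descent}

By Remark \ref{rem:raynaud}, uniruled surfaces with $K^2\geq8\chi$ do exist. We now explain where they come from.

A \emph{uniruling} of $X$ is a $k$-embedding $\iota:k(X)\to F(u)$, where $F$ is a function field in one variable over $k$ and $u$ is an indeterminate. For uniruled $X$, let $d(X)$ be the least degree of a uniruling.

\begin{Theorem}\label{thm:descent}
Let $X$ be a uniruled minimal surface of general type with $K^2\geq8\chi$. Then there is a canonical purely inseparable rational map $X\dashrightarrow X'$ of degree $p$ with $d(X')\leq d(X)/p$.

Consequently, every uniruled surface admits a dominant purely inseparable rational map to a surface which is either not of general type, or minimal with $K^2<8\chi$.
\end{Theorem}

\emph{Proof:}
Let $\OO(L)\subset\Omega_X$ be given by Proposition \ref{prop:foliation} with $t=0$, and let $\omega$ be a non-zero rational section of it. We claim that $\iota^*\omega=0$ in $\Omega_{F(u)/k}$ for every uniruling $\iota$.

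Replacing $u$ by a suitable $u^{p^e}$, we may assume that the image of $\iota$ is not contained in $F(u^p)$. Then there is some $x\in k(X)$ with $\partial x/\partial u\neq0$. Let $\varphi:T\times\PP^1\dashrightarrow X$ be the rational map given by $\iota$, where $k(T)=F$. For all but finitely many $s\in T$, the image of $\{s\}\times\PP^1$ is a rational curve tangent to $L$. Hence $\iota^*\omega$ vanishes on $\partial/\partial u$. If $\iota^*\omega\neq0$, it follows that $\iota^*(\omega\wedge dx)\neq0$. Then $\varphi$ is separable, which is impossible as $X$ is of general type. This proves the claim.

Keep $\iota$ and $x$ as above. Since $\iota^*dx\neq0$, the forms $dx$ and $\omega$ are a basis of $\Omega_{k(X)/k}$. Let $\delta$ be the derivation of $k(X)$ with $\delta(x)=1$ and $\omega(\delta)=0$. By the claim, $\iota^*df=\delta(f)\,\iota^*dx$ for all $f\in k(X)$. So $\delta$ is the restriction of
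$$
\partial\,=\,\Bigl(\frac{\partial x}{\partial u}\Bigr)^{-1}\frac{\partial}{\partial u}.
$$
Now $\partial^p$ is an $F$-derivation of $F(u)$ which kills $x$, so it is zero. Thus $\delta^p=0$, and
$$
k'\,=\,\ker\delta\,=\,\{\,f\in k(X)\;|\;df\in k(X)\,\omega\,\}
$$
is a subfield of index $p$ containing $k(X)^p$. It depends only on $L$, and hence only on $X$. Let $X'$ be a smooth projective surface with function field $k'$.

For any uniruling $\iota$ and any $f\in k'$, the claim gives $\iota^*df=0$. Hence $\iota$ embeds $k'$ into $F(u)^p=F^p(u^p)$. This is a uniruling of $X'$ of degree $p\cdot\deg\iota/p^2$. So $d(X')\leq d(X)/p$. The last statement follows by induction on $d(X)$. \qed

\end{document}
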